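\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dif}{\mathrm{Diff}^{*}_{p1}(\C^{2},0)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[A short proof of the rigidity of unfoldings]
{A short proof of the topological rigidity of unfoldings of parabolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37F45, 37F75; Secondary: 37G10}
\maketitle

\section*{Abstract}
A theorem of Rib\'on says that a homeomorphism conjugating two unfoldings of
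tangent to the identity diffeomorphisms, whose fixed point splits, is holomorphic or
anti-holomorphic on the unperturbed line, unless both unperturbed maps embed in
analytic flows. We give a short proof that covers every multiplicity and every
configuration of fixed points.

The theorems of Picard and Hurwitz produce orbits that pass from an attracting petal
to a repelling one. Koebe's distortion theorem then identifies their limits, from
hypotheses that any topological conjugacy preserves.

\section{Introduction}
This paper concerns the analytic information that the topological dynamics of a
family of diffeomorphisms retains about a parabolic member of the family.
Let $\Dif$ be the set of germs of biholomorphism of $(\C^{2},0)$ of the form
\[ \varphi(x,y)=(x,f_{x}(y)), \qquad f_{0}'(0)=1, \quad f_{0}\neq Id . \]
We write $N(\varphi)$ for the number of distinct fixed points of $f_{x}$ near $0$
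when $x\neq 0$ is small. A \emph{conjugacy} from $\varphi$ to $\eta\in\Dif$ is a germ
of homeomorphism of $(\C^{2},0)$ such that
\[ \sigma\circ\varphi=\eta\circ\sigma, \qquad \sigma(x,y)=(\tau(x),\sigma_{x}(y)). \]
Thus $\sigma_{0}=\sigma_{|x=0}$. The germ $f_{0}=\varphi_{|x=0}$ is
\emph{analytically trivial} if it is the time $1$ map of a germ of holomorphic
vector field vanishing at $0$. We give a new proof of the following result of
Rib\'on \cite[Theorem 1.1]{Rib12}.

\begin{teo}[Main Theorem]
\label{teo:main}
Let $\sigma$ be a conjugacy from $\varphi\in\Dif$ to $\eta\in\Dif$, where
$N(\varphi)>1$. If at least one of $\varphi_{|x=0}$, $\eta_{|x=0}$ is not
analytically trivial, then $\sigma_{|x=0}$ is holomorphic or anti-holomorphic.
\end{teo}

By the work of \'Ecalle \cite{Eca} and Voronin \cite{Vor}, analytic triviality is
exceptional. Examples in \cite{Rib12} show that it has to be excluded.

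High iterates of a perturbation of a parabolic germ can converge to maps that are
translations in Fatou coordinates. This phenomenon, parabolic implosion, was studied
by Douady and Lavaurs \cite{Lav} and by Shishikura \cite{Shi} for double fixed
points, and by Oudkerk \cite{Oud} for higher multiplicities. The usual method is to
build exact or approximate Fatou coordinates for the perturbed maps and compute the
translation from them; see \cite{AB} for a recent instance. We shall not need to
compute it.

\subsection{Topological classification}
Rib\'on introduced Long Orbits in \cite{Rib10}, in order to classify the unfoldings
all of whose fixed points are parabolic. These orbits enter through an attracting
petal, stay near the origin for a long time, and leave through a repelling petal. He
used them to prove the Main Theorem in \cite{Rib12}. His article \cite{Rib19} treats
generic unfoldings of germs with a double fixed point.

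The proof in \cite{Rib12} has two long parts. The first constructs Long Orbits. It
divides a neighborhood of the origin by successive blow-ups and uses the stability
theory of polynomial vector fields of Douady, Estrada and Sentenac \cite{DES}.
The second shows that every Long Orbit follows a trajectory of a normal form, by
means of a Rolle property, so that a residue formula applies to it. This is needed
because a conjugacy respects neither the normal form nor the blow-ups.

\subsection{Rigidity of unfoldings}
As in \cite{Rib12}, the Main Theorem is deduced from a statement that makes no
assumption on analytic triviality.

\begin{teo}
\label{teo:affine}
Let $\sigma$ be a conjugacy from $\varphi\in\Dif$ to $\eta\in\Dif$, where
$N(\varphi)>1$. On each small standard petal of $\varphi_{|x=0}$, the map
$\sigma_{|x=0}$ is real affine in Fatou coordinates.
\end{teo}

This is part of the General Theorem of \cite{Rib12}. We do not treat the other parts,
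which compare the linear parts on different petals, deal with orientations, and cover
unfoldings of the identity. The Main Theorem does not depend on them.

We keep Rib\'on's plan of letting the conjugacy act on Long Orbits. The use of a
polynomial vector field at the scale of the fixed points is also his, and so is the
idea of the last step, from Theorem \ref{teo:affine} to the Main Theorem. Both long
parts of his proof are replaced.

To construct Long Orbits we follow one point forward and another backward, and make
them meet halfway. After rescaling, their positions converge to holomorphic functions
of the parameter. Picard's theorem shows that these limits coincide somewhere, and
Hurwitz's theorem gives an exact meeting. One rescaling and a first order estimate
suffice.

To find the limits of Long Orbits, we include in their definition a weak condition on
whole compact subsets of the petals. The condition is topological, and it allows us
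to apply Koebe's theorem to normalized iterates. Hence one short lemma serves for both
$\varphi$ and $\eta$. For the iterates of a single map this normalization is a known
way to solve Abel's equation; see Baker and Pommerenke \cite{BP} and
\cite[Chapter IV]{CG}.

No result of \cite{Rib10,Rib12,Rib19} or of the theory of parabolic implosion is used.
The only dynamical input is the Leau--Fatou theorem.

\subsection{Outline of the paper}
Section \ref{sec:not} recalls petals and Fatou coordinates. Section \ref{sec:pol}
proves a lemma on polynomial vector fields. Long Orbits are defined and constructed in
Section \ref{sec:long}, and their limits are determined in Section \ref{sec:lim}.
Both theorems are proved in Section \ref{sec:conj}.

\section{Notations}
\label{sec:not}
We fix injective representatives of all germs. An iterate is defined at a point when
all the intermediate points lie in the domain. Petals are always taken small enough to
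be relatively compact in the domains of the maps involved. The letter $\eps$ denotes
a sign $\pm1$.

Let $\varphi=(x,f_{x}(y))\in\Dif$ and put $g(x,y)=f_{x}(y)-y$. Since
$(\partial g/\partial y)(0,0)=0$, we have
\begin{equation}
\label{equ:g}
g(x,y')-g(x,y)=o(|y'-y|), \qquad f_{x}^{\eps}(y)-y=\eps\,(1+o(1))\,g(x,y)
\end{equation}
as $x,y,y'\to0$. The second formula follows from the first by taking
$y'=f_{x}^{-1}(y)$. After a linear change of $y$ we can assume that
\[ f_{0}(y)=y-y^{\nu+1}/\nu+O(y^{\nu+2}), \qquad \nu\geq1 . \]

\begin{rem}
\label{rem:inv}
The inverse of a conjugacy is a conjugacy. Indeed, $\sigma_{0}$ is a local
homeomorphism by invariance of domain, so $\sigma_{x}$ takes the value $0$ for all
small $x$ by a degree argument. The injectivity of $\sigma$ then implies that of
$\tau$. In particular $N(\eta)=N(\varphi)$.
\end{rem}

\begin{defi}
Let $M>0$ be large and let $\omega^{2\nu}=1$. The \emph{standard petal} $P_{\omega}$,
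of \emph{sign} $\eps=\omega^{\nu}$, is
\[ P_{\omega}=\{\, 1/(\omega t^{1/\nu}) \;:\; \re t+|\im t|>M \,\}, \]
where $t^{1/\nu}$ is the principal branch. It is \emph{attracting} if $\eps=1$ and
\emph{repelling} if $\eps=-1$.
\end{defi}

The $2\nu$ standard petals cover a punctured neighborhood of $0$. Those of the same
sign are disjoint. Every component of the intersection of two of them has $0$ in its
closure. We use the following classical facts; see \cite[\S10]{Mil} and
\cite[\S21]{IY}.

\begin{teo}[Leau, Fatou]
For $M$ large and $\eps=\omega^{\nu}$ the following hold.
\begin{itemize}
\item[(F1)] We have $f_{0}^{\eps}(P_{\omega})\subset P_{\omega}$, and
$\omega j^{1/\nu}f_{0}^{\eps j}\to1$ locally uniformly in $P_{\omega}$ as
$j\to\infty$. Every non-zero orbit of $f_{0}^{\eps}$ that converges to $0$ enters a
standard petal of sign $\eps$.
\item[(F2)] There is an injective holomorphic $\psi_{\omega}:P_{\omega}\to\C$ with
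$\psi_{\omega}\circ f_{0}^{\eps}=\psi_{\omega}+\eps$. For each $z\in\C$, the point
$z+\eps j$ lies in $\psi_{\omega}(P_{\omega})$ for all large integers $j$.
Moreover $\psi_{\omega}'(y)\,g(0,y)\to1$ as $y\to0$ in $P_{\omega}$.
\end{itemize}
\end{teo}

\begin{defi}
A \emph{petal} of sign $\eps$ is a domain $P$ with $f_{0}^{\eps}(P)\subset P$ such
that, for some $P_{\omega}$ of sign $\eps$, every $f_{0}^{\eps}$-orbit starting in one
of the sets $P$, $P_{\omega}$ enters the other. A \emph{Fatou coordinate} on $P$ is an
injective holomorphic function $\psi_{P}$ such that
$\psi_{P}\circ f_{0}^{\eps}=\psi_{P}+\eps$.
\end{defi}

\begin{lem}
\label{lem:petal}
Every petal has a Fatou coordinate, unique up to an additive constant.
If $\sigma$ is a conjugacy from $\varphi$ to $\eta$, then $\sigma_{0}(P_{\omega})$ is a
petal of $\eta_{|x=0}$ with the same sign as $P_{\omega}$.
\end{lem}
\begin{proof}
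Put $\psi_{P}(y)=\psi_{\omega}(f_{0}^{\eps j}(y))-\eps j$ for $j$ large. This is a
Fatou coordinate, and by (F2) its image contains $z+\eps j$ for every $z$ and all
large $j$. If $\psi$ is another one, then $\psi\circ\psi_{P}^{-1}$ commutes with
$z\mapsto z+\eps$. It therefore extends to an injective entire function with the same
property, and such a function is a translation.

The points whose orbits enter a given standard petal form an open set. By (F1) and
connectedness, all orbits in $\sigma_{0}(P_{\omega})$ enter the same small standard
petal $\tilde P$ of $\eta_{|x=0}$. For the same reason all orbits in
$\sigma_{0}^{-1}(\tilde P)$ enter the same standard petal of $f_{0}$, which must be
$P_{\omega}$.
\end{proof}

\section{Polynomial vector fields}
\label{sec:pol}
We study the solution of $\dot w=p(w)$ that leaves infinity at time $0$, writing the
complex time as $s^{\nu}$. The next lemma finds the midpoint of a trajectory that
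returns to infinity, that is, of a homoclinic trajectory in the sense of \cite{DES}.

\begin{lem}
\label{lem:pol}
Let $p(w)=-\frac{1}{\nu}\prod_{i=0}^{\nu}(w-w_{i})$, where the $w_{i}$ are not all
equal. There are $R\in(0,\infty)$ and a holomorphic function $W(s)=1/s+O(1)$ on
$\{0<|s|<R\}$ that omits the values $w_{i}$ and satisfies
\begin{equation}
\label{equ:W}
W'(s)=\nu s^{\nu-1}\,p(W(s)).
\end{equation}
Moreover $W(s_{1})=W(\kappa s_{1})$ for some $s_{1}$ and $\kappa$ with $0<|s_{1}|<R$
and $\kappa^{\nu}=-1$.
\end{lem}
\begin{proof}
The function $\int_{\infty}^{w}dw/p=w^{-\nu}(1+O(1/w))$ is holomorphic near $\infty$.
It equals $S^{\nu}$ for a local coordinate $S(w)=1/w+O(1/w^{2})$ at $\infty$. The
inverse $W$ of $S$ satisfies \eqref{equ:W}. Let $R$ be the radius of convergence of
the power series $sW(s)$. The constants $w_{i}$ also solve \eqref{equ:W}, so by
uniqueness of solutions $W$ omits them. If $R$ were infinite, $W(e^{z})$ would be a
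non-constant entire function omitting two values. Hence $R<\infty$ by Picard's theorem.

Let $s_{0}$ be a singular point of $W$ with $|s_{0}|=R$, and put
$\gamma(r)=W(r^{1/\nu}s_{0})$ for $0<r<1$. Then $\gamma(r)\to\infty$ as $r\to1$.
Otherwise $\gamma(r_{k})$ would be bounded for some sequence $r_{k}\to1$. Cauchy's
existence theorem would then solve \eqref{equ:W} on discs of a fixed radius around the
points $r_{k}^{1/\nu}s_{0}$, and so continue $W$ across $s_{0}$.

We have $\gamma'=s_{0}^{\nu}\,p(\gamma)$. For $r$ near $1$ the function
$S(\gamma(r))^{\nu}$ therefore has derivative $s_{0}^{\nu}$, and it tends to $0$ as
$r\to1$. Hence $S(\gamma(r))=\kappa(1-r)^{1/\nu}s_{0}$ for a constant $\kappa$ with
$\kappa^{\nu}=-1$. In other words
\[ W(r^{1/\nu}s_{0})=W(\kappa(1-r)^{1/\nu}s_{0}) \]
for $r$ near $1$. Both sides are analytic in $r\in(0,1)$, so the equality holds at
$r=1/2$. We take $s_{1}=2^{-1/\nu}s_{0}$.
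\end{proof}

\begin{exa}
For $p(w)=-(w^{2}+1)$ we get $W(s)=\cot s$, $R=\pi$, $s_{1}=\pi/2$ and $\kappa=-1$.
\end{exa}

\section{Long Orbits}
\label{sec:long}
The following is a sequential variant of the notion in \cite{Rib10,Rib12}.

\begin{defi}
Let $P$ be a petal of sign $\eps$. A sequence $x_{n}\to0$ is \emph{adapted} to $P$ if,
for every compact $K\subset P$ and every $\delta>0$, there is $J$ such that
$f_{x_{n}}^{\eps j}$ is defined on $K$ and $|f_{x_{n}}^{\eps j}|<\delta$ on $K$
whenever $J\leq j\leq n$.
\end{defi}

\begin{defi}
Let $P$ be an attracting petal and $Q$ a repelling one. A sequence $(x_{n})$
\emph{carries a Long Orbit} from $a\in P$ to $b\in Q$ if it is adapted to $P$ and to
$Q$, and there are $a_{n}\to a$ and $b_{n}\to b$ such that
\[ f_{x_{n}}^{n}(a_{n})=f_{x_{n}}^{-n}(b_{n}) \quad\text{for all large } n. \]
\end{defi}

\begin{lem}
\label{lem:top}
Let $\sigma$ be a conjugacy from $\varphi$ to $\eta$, and let $P$, $Q$ be standard
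petals. If $(x_{n})$ carries a Long Orbit of $\varphi$ from $a\in P$ to $b\in Q$, then
$(\tau(x_{n}))$ carries a Long Orbit of $\eta$ from $\sigma_{0}(a)\in\sigma_{0}(P)$ to
$\sigma_{0}(b)\in\sigma_{0}(Q)$.
\end{lem}
\begin{proof}
Let $\tilde K\subset\sigma_{0}(P)$ be compact. For large $n$, the sets
$\sigma_{x_{n}}^{-1}(\tilde K)$ lie in a fixed compact set $K\subset P$, and the sets
$\varphi^{j}(\{x_{n}\}\times K)$ with $j\leq n$ lie in the domain of $\sigma$. The
latter holds for $j\geq J$ by definition, and for $j<J$ because
$f_{0}^{j}(K)\subset P$. Thus $\eta^{j}=\sigma\circ\varphi^{j}\circ\sigma^{-1}$ on
$\{\tau(x_{n})\}\times\tilde K$. Since $\sigma$ is continuous at the origin,
$(\tau(x_{n}))$ is adapted to $\sigma_{0}(P)$. The same argument applies to $Q$. The
required points are $\sigma_{x_{n}}(a_{n})$ and $\sigma_{x_{n}}(b_{n})$.
\end{proof}

The rest of the section proves that Long Orbits exist.

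\begin{pro}
\label{pro:exist}
Let $\varphi\in\Dif$ with $N(\varphi)>1$. There is $\kappa$ with $\kappa^{\nu}=-1$ such
that, whenever $\omega^{\nu}=1$, $a\in P_{\omega}$ and $b\in P_{\kappa\omega}$, some
sequence carries a Long Orbit from $a$ to $b$.
\end{pro}

\subsection{Orbits at the scale of the fixed points}
By the theorems of Weierstrass and Puiseux, after replacing $x$ with some power $x^{k}$
we have
\[ g(x,y)=-\frac{u(x,y)}{\nu}\prod_{i=0}^{\nu}(y-\gamma_{i}(x)), \qquad u(0,0)=1, \]
with $\gamma_{i}$ holomorphic and $\gamma_{i}(0)=0$. Using $y-\gamma_{0}(x)$ as a
coordinate, we can assume that $\gamma_{0}\equiv0$. These changes do not alter $f_{0}$.
If $(x_{n})$ carries a Long Orbit of the new family, then $(x_{n}^{k})$ carries one of
the old family with the same endpoints. So it suffices to treat the new family.

As $N(\varphi)>1$, some $\gamma_{i}$ is not identically zero. Let $m\geq1$ be the least
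of the vanishing orders of the $\gamma_{i}$, and write
$\gamma_{i}(x)=w_{i}x^{m}+O(x^{m+1})$. Then $w_{0}=0$ and some $w_{i}$ is non-zero. Let
$R$, $W$, $s_{1}$, $\kappa$ be given by Lemma \ref{lem:pol}, and put $H(s)=sW(s)$. The
functions $H(s)-w_{i}s$ are holomorphic in $|s|<R$, equal $1$ at $s=0$, and have no
zeros.

Fix $\omega$ with $\omega^{\nu}=\eps$. For $\re t>0$ and $|x|^{m}|t|^{1/\nu}<R$ we define
\[ v(t)=\omega t^{1/\nu}, \qquad \Gamma_{x}(t)=\frac{H(x^{m}v(t))}{v(t)} . \]
For $x\neq0$ we have $\Gamma_{x}(t)=x^{m}W(x^{m}v(t))$, while $\Gamma_{0}=1/v$. Since
$v(t)^{\nu}=\eps t$, Eq.~\eqref{equ:W} gives
\begin{equation}
\label{equ:Gamma}
\Gamma_{x}'(t)=-\frac{\eps}{\nu\,v(t)^{\nu+1}}\prod_{i=0}^{\nu}(H(s)-w_{i}s),
\qquad s=x^{m}v(t).
\end{equation}
In the variable $t$, the map $f_{x}^{\eps}$ is close to the translation by $1$.

\begin{lem}
\label{lem:step}
Let $\rho<R$ and $0<\delta<1$. There is $M_{0}>0$ such that, if $\re t>M_{0}$ and
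$|x^{m}v(t)|\leq\rho$, then $f_{x}^{\eps}(\Gamma_{x}(t))=\Gamma_{x}(t+z)$ for some $z$
with $|z-1|<\delta$.
\end{lem}
\begin{proof}
Let $\re t\to\infty$ with $|s|\leq\rho$, where $s=x^{m}v(t)$. Then $x\to0$ and
$\Gamma_{x}(t)\to0$. We have
\[ v(t)\,(\Gamma_{x}(t)-\gamma_{i}(x))=H(s)-w_{i}s+O(x), \]
and $H(s)-w_{i}s$ is bounded away from zero. By \eqref{equ:g} and \eqref{equ:Gamma},
\[ f_{x}^{\eps}(\Gamma_{x}(t))-\Gamma_{x}(t)=(1+o(1))\,\Gamma_{x}'(t). \]
Next, $v(t+z)/v(t)\to1$ uniformly for $|z|\leq2$, so \eqref{equ:Gamma} also shows that
$\Gamma_{x}'(t+z)/\Gamma_{x}'(t)\to1$. Consequently
\[ \frac{\Gamma_{x}(t+z)-f_{x}^{\eps}(\Gamma_{x}(t))}{\Gamma_{x}'(t)}\longrightarrow z-1 \]
uniformly for $|z|\leq2$. Rouch\'e's theorem gives a zero in $|z-1|<\delta$.
\end{proof}

\begin{lem}
\label{lem:orbit}
Let $K\subset P_{\omega}$ be compact and let $r<R$. As $j\to\infty$, the iterate
$f_{x}^{\eps j}(y)$ is defined and
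\[ v(j)\,f_{x}^{\eps j}(y)-H(x^{m}v(j))\longrightarrow0, \]
uniformly for $y\in K$ and $|x^{m}v(j)|\leq r$.
\end{lem}
\begin{proof}
Fix $\rho\in(r,R)$, and take $\delta\in(0,1/2)$ with $(1+2\delta)^{1/\nu}r<\rho$. Let
$M_{0}$ be given by Lemma \ref{lem:step}. By (F1) there is $J$ with
$f_{0}^{\eps J}(K)\subset\Gamma_{0}(\{\re t>M_{0}\})$. As $x\to0$, we have
$\Gamma_{x}\to\Gamma_{0}$ locally uniformly. By Hurwitz's theorem and compactness, there
is a constant $C$ such that for all small $x$ and all $y\in K$,
\[ f_{x}^{\eps J}(y)=\Gamma_{x}(t_{J}), \qquad \re t_{J}>M_{0}, \qquad |t_{J}-J|\leq C . \]

Let $j>J$ be so large that $C\leq\delta j$ and that $|x^{m}v(j)|\leq r$ forces $x$ to be
small in this sense. For $J\leq l\leq j$ we obtain by induction points $t_{l}$ with
\[ f_{x}^{\eps l}(y)=\Gamma_{x}(t_{l}), \qquad \re t_{l}>M_{0}, \qquad
|t_{l}-l|\leq C+\delta l . \]
Indeed, the last inequality gives $|t_{l}|\leq(1+2\delta)j$. Hence
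$|x^{m}v(t_{l})|\leq\rho$, and Lemma \ref{lem:step} provides $t_{l+1}$.

In particular $|t_{j}/j-1|\leq2\delta$, and
\[ v(j)\,f_{x}^{\eps j}(y)=\lambda^{-1}H(\lambda x^{m}v(j)), \qquad
\lambda=(t_{j}/j)^{1/\nu}. \]
The result follows because $\delta$ is arbitrarily small and $H$ is bounded and
uniformly continuous in $|s|\leq\rho$.
\end{proof}

\subsection{Existence of Long Orbits}
\begin{proof}[Proof of Proposition \ref{pro:exist}]
Fix $r$ with $|s_{1}|<r<R$. For $|\xi|^{m}<r$ and $n$ large, consider the holomorphic
function
\[ E_{n}(\xi)=n^{1/\nu}\left(f_{x}^{n}(a)-f_{x}^{-n}(b)\right), \qquad
x=\xi\,n^{-1/(m\nu)} . \]
By Lemma \ref{lem:orbit}, applied to $\omega$ and to $\kappa\omega$, it converges
uniformly to
\[ E(\xi)=\frac{H(\omega\xi^{m})}{\omega}-\frac{H(\kappa\omega\xi^{m})}{\kappa\omega}
=\xi^{m}\left(W(\omega\xi^{m})-W(\kappa\omega\xi^{m})\right). \]
We have $E(0)\neq0$ since $\kappa\neq1$, and $E(\xi_{*})=0$ if
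$\omega\xi_{*}^{m}=s_{1}$. By Hurwitz's theorem, $E_{n}$ has a zero $\xi_{n}\to\xi_{*}$.
The parameters $x_{n}=\xi_{n}n^{-1/(m\nu)}$ satisfy
$f_{x_{n}}^{n}(a)=f_{x_{n}}^{-n}(b)$.

Finally, $|x_{n}|^{m}j^{1/\nu}\leq r$ for $j\leq n$. So Lemma \ref{lem:orbit} gives
$f_{x_{n}}^{j}=O(j^{-1/\nu})$ on compact subsets of $P_{\omega}$ and
$f_{x_{n}}^{-j}=O(j^{-1/\nu})$ on compact subsets of $P_{\kappa\omega}$, uniformly for
large $j\leq n$. Thus $(x_{n})$ is adapted to both petals.
\end{proof}

\section{Limits of Long Orbits}
\label{sec:lim}
In this section $\varphi$ is any element of $\Dif$, and petals need not be standard.

\begin{lem}
\label{lem:koebe}
Let $(x_{n})$ be adapted to a petal $P$ of sign $\eps$. Let $a_{n}\to a\in P$ and
$c_{n}=f_{x_{n}}^{\eps n}(a_{n})$. Then
\[ \Phi_{n}(y):=\frac{f_{x_{n}}^{\eps n}(y)-c_{n}}{g(x_{n},c_{n})}
\longrightarrow\psi_{P}(y)-\psi_{P}(a) \]
locally uniformly in $P$.
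\end{lem}
\begin{proof}
For large $n$ the point $a_{n}$ is not fixed by $f_{x_{n}}$. Hence neither is $c_{n}$,
and $g(x_{n},c_{n})\neq0$. On any relatively compact subdomain of $P$, the function
$\Phi_{n}$ is defined, holomorphic and injective for large $n$.

Put $y_{n}=f_{x_{n}}^{\eps n}(y)$. As the sequence is adapted, $c_{n}\to0$ and
$y_{n}\to0$ locally uniformly in $y\in P$. By \eqref{equ:g},
\begin{equation}
\label{equ:abel}
\Phi_{n}(f_{x_{n}}^{\eps}(y))-\Phi_{n}(y)
=\eps\,(1+o(1))\,\frac{g(x_{n},y_{n})}{g(x_{n},c_{n})}
=\eps+o(1+|\Phi_{n}(y)|)
\end{equation}
locally uniformly. In particular $\Phi_{n}(a_{n})=0$ and
$\Phi_{n}(f_{x_{n}}^{\eps}(a_{n}))\to\eps$.

By Koebe's distortion theorem, the functions $\Phi_{n}/\Phi_{n}'(a_{n})$ form a normal
family whose limits are injective on $P$ and vanish at $a$. Evaluating at
$f_{x_{n}}^{\eps}(a_{n})\to f_{0}^{\eps}(a)\neq a$ shows that $\Phi_{n}'(a_{n})$ stays
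away from $0$ and $\infty$. Hence $(\Phi_{n})$ is itself a normal family, and each limit
$\Phi$ is injective with $\Phi(a)=0$. By \eqref{equ:abel}, $\Phi$ is a Fatou coordinate.
So $\Phi=\psi_{P}-\psi_{P}(a)$ by Lemma \ref{lem:petal}.
\end{proof}

\begin{pro}
\label{pro:limit}
Suppose that $(x_{n})$ carries a Long Orbit from $a\in P$ to $b\in Q$. It carries a Long
Orbit from $a'\in P$ to $b'\in Q$ if and only if
\begin{equation}
\label{equ:transl}
\psi_{P}(a')-\psi_{P}(a)=\psi_{Q}(b')-\psi_{Q}(b).
\end{equation}
\end{pro}
\begin{proof}
Apply Lemma \ref{lem:koebe} to $P$ and to $Q$. Both normalizations use the same point
$c_{n}=f_{x_{n}}^{n}(a_{n})=f_{x_{n}}^{-n}(b_{n})$. We obtain functions
\[ \Phi_{n}^{+}\to\psi_{P}-\psi_{P}(a), \qquad \Phi_{n}^{-}\to\psi_{Q}-\psi_{Q}(b) \]
such that $f_{x_{n}}^{n}(a_{n}')=f_{x_{n}}^{-n}(b_{n}')$ is equivalent to
$\Phi_{n}^{+}(a_{n}')=\Phi_{n}^{-}(b_{n}')$. If this holds with $a_{n}'\to a'$ and
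$b_{n}'\to b'$, we get \eqref{equ:transl} in the limit. Conversely, if
\eqref{equ:transl} holds, Hurwitz's theorem gives $b_{n}'\to b'$ with
$\Phi_{n}^{-}(b_{n}')=\Phi_{n}^{+}(a')$.
\end{proof}

\section{Topological conjugacies}
\label{sec:conj}
Let $\sigma$ be a conjugacy from $\varphi$ to $\eta$, with $N(\varphi)>1$. For a
standard petal $P=P_{\omega}$ of $f_{0}$, let $\psi_{P}=\psi_{\omega}$ and let
$\tilde\psi_{P}$ be a Fatou coordinate of $\eta_{|x=0}$ on $\sigma_{0}(P)$
(Lemma \ref{lem:petal}). We put
\[ h_{P}=\tilde\psi_{P}\circ\sigma_{0}\circ\psi_{P}^{-1}:\psi_{P}(P)\to\C . \]
Theorem \ref{teo:affine} asserts that $h_{P}$ is the restriction of a real affine map.

\subsection{Affine conjugacies}
\begin{proof}[Proof of Theorem \ref{teo:affine}]
Every standard petal belongs to a pair $(P,Q)=(P_{\omega},P_{\kappa\omega})$ as in
Proposition \ref{pro:exist}. Let $a,a'\in P$ and $b,b'\in Q$ satisfy
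\eqref{equ:transl}. Some sequence $(x_{n})$ carries a Long Orbit from $a$ to $b$. By
Proposition \ref{pro:limit} it also carries one from $a'$ to $b'$. By Lemma
\ref{lem:top}, $(\tau(x_{n}))$ carries Long Orbits of $\eta$ from $\sigma_{0}(a)$ to
$\sigma_{0}(b)$ and from $\sigma_{0}(a')$ to $\sigma_{0}(b')$. Proposition
\ref{pro:limit}, now applied to $\eta$, yields
\[ h_{P}(z+d)-h_{P}(z)=h_{Q}(z'+d)-h_{Q}(z') \]
whenever $z,z+d\in\psi_{P}(P)$ and $z',z'+d\in\psi_{Q}(Q)$.

By (F2), every finite subset of $\C$ has a translate in $\psi_{P}(P)$ and a translate in
$\psi_{Q}(Q)$. So the common value of both sides is a function $\mathfrak{h}(d)$ of $d$
alone, defined on all of $\C$. It is continuous. It is also additive, as we see by
choosing $z$ with $z,\ z+d,\ z+d+d'\in\psi_{P}(P)$. Hence $\mathfrak{h}$ is $\R$-linear,
and $h_{P}$ and $h_{Q}$ are real affine.
\end{proof}

\subsection{The non-analytically trivial case}
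\begin{proof}[Proof of the Main Theorem]
By Remark \ref{rem:inv} we can exchange $\varphi$ and $\eta$, so we assume that $f_{0}$
is not analytically trivial. By Theorem \ref{teo:affine}, on each standard petal $P$ we
have
\[ \tilde\psi_{P}\circ\sigma_{0}=\alpha_{P}\,\psi_{P}+\beta_{P}\,\overline{\psi_{P}}+c_{P} \]
for some constants $\alpha_{P},\beta_{P},c_{P}$. Thus $\sigma_{0}$ is real analytic on
the union $U$ of these petals, which is a connected punctured neighborhood of $0$. On
$P$ we have
\[ (\tilde\psi_{P}'\circ\sigma_{0})\,\frac{\partial\sigma_{0}}{\partial y}
=\alpha_{P}\,\psi_{P}', \qquad
(\tilde\psi_{P}'\circ\sigma_{0})\,\frac{\partial\sigma_{0}}{\partial\bar y}
=\beta_{P}\,\overline{\psi_{P}'} . \]
If some $\beta_{P}$ vanishes, then $\partial\sigma_{0}/\partial\bar y$ vanishes on $P$,
and hence on $U$. So $\sigma_{0}$ is holomorphic, by Riemann's removable singularity
theorem. Likewise $\sigma_{0}$ is anti-holomorphic if some $\alpha_{P}$ vanishes.

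Suppose that none of the $\alpha_{P}$, $\beta_{P}$ vanishes. Dividing the two equations,
we find on each intersection $P\cap Q$ that
\[ \frac{\beta_{P}}{\alpha_{P}}\,\frac{\overline{\psi_{P}'}}{\psi_{P}'}
=\frac{\beta_{Q}}{\alpha_{Q}}\,\frac{\overline{\psi_{Q}'}}{\psi_{Q}'} . \]
The holomorphic function $\psi_{P}'/\psi_{Q}'$ therefore takes its values in a real
line, so it is constant on each component of $P\cap Q$. Letting $y\to0$ in (F2) shows
that the constant is $1$. Hence the vector fields $(1/\psi_{P}')\,\partial/\partial y$
glue to a holomorphic vector field $X$ on $U$. By (F2) again,
$X=(1+o(1))\,g(0,y)\,\partial/\partial y$, so $X$ extends holomorphically to $0$ and
vanishes there.

Consider the attracting petal $P=P_{1}$ and its coordinate $t=y^{-\nu}$, in which
$X=(1+o(1))\,\partial/\partial t$. If $\re t$ is large, the trajectory of $X$ from $y$
stays in $P$ up to time $1$. Then
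$\psi_{P}(\exp(X)(y))=\psi_{P}(y)+1=\psi_{P}(f_{0}(y))$. As $\psi_{P}$ is injective, the
identity principle gives $f_{0}=\exp(X)$. This contradicts our assumption on $f_{0}$.
\end{proof}

\end{document}
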